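# Classical $p$-Brane Dynamics from $su(N)$ Multibrackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isidro and Fernández de Córdoba proposed to regularise a $p$-brane, $p>2$, on a compact quantisable Kähler manifold by replacing its Nambu bracket with the multibracket of an $su(N)$ cocycle. The known justification is that brackets of fixed functions converge. We prove that solutions of the equations of motion converge. With Toeplitz initial data, the matrix solution follows any smooth immersed brane in operator norm, on every compact interval of its existence. The error has a complete asymptotic expansion, and its leading order $N^{-2/p}$ is sharp. No Kähler structure is needed. With background matrices in the bracket, the result extends to closed oriented branes of every dimension $p\geq3$ and every topology. Convergence holds although the model is unstable: around an embedded flat torus it has growth rates of order $N^{1/p}$.

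## 1 Introduction

### 1.1 Some history

The matrix regularisation of membranes goes back to Goldstone and Hoppe [2, 3]. Bordemann, Meinrenken and Schlichenmaier [4] proved the underlying approximation of Poisson brackets by commutators on all compact quantisable Kähler manifolds. Building on this and on Hoppe's M-algebras [2], Isidro and Fernández de Córdoba [1] argued that the higher cocycles of $su(N)$ converge to the structure constants of the Nambu bracket, and proposed a matrix Hamiltonian for even $p>2$. Barron and Serajelahi [5] later proved convergence of these brackets in operator norm, with a rate.

These are statements about fixed functions, and they do not control the motion. For membranes, the two equations of motion were compared in [6], and semiclassical spectra in [7]. Convergence of solutions is known for Zeitlin's matrix model of two-dimensional fluids [8]. The continuum Cauchy problem is treated in [9]. We know of no earlier convergence theorem for solutions of the multibracket model with $p>2$.

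### 1.2 Some mechanics

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2k\geq4$, with $[\omega/2\pi]$ integral, and put $\mu=\omega^k/k!$. For $1\le j\le k$ define

$$\{f_1,\dots,f_{2j}\}\,\mu=\mathrm df_1\wedge\dots\wedge\mathrm df_{2j}\wedge\frac{\omega^{k-j}}{(k-j)!}.\tag{1}$$

This is the Poisson bracket for $j=1$ and the Nambu bracket for $j=k$. In general it is the Pfaffian of the matrix $\{f_a,f_b\}$ [10]. By Stokes' theorem, $\int f_0\{f_1,\dots,f_{2j}\}\mu$ is totally antisymmetric.

Write $2j=q+r$ with $q\geq2$ and $r\geq0$. Fix finitely many $r$-tuples $z^\alpha$ of smooth real functions, the *background*. For $r=0$ there is a single, empty tuple. For maps $x:M\to\mathbb R^d$ consider the potential $\frac12\sum_{I,\alpha}\int\{x^I,z^\alpha\}^2\mu$. Here $I=(i_1<\dots<i_q)$ and $x^I=(x^{i_1},\dots,x^{i_q})$. The equation of motion is

$$\ddot x^i=\mathcal F(x)^i:=\sum_{J,\alpha}\big\{\{x^i,x^J,z^\alpha\},x^J,z^\alpha\big\},\tag{2}$$

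where $J$ is increasing of length $q-1$.

The **brane case** is $r=0$, $q=2k=p$. Then (2) is the light-cone equation of a relativistic $p$-brane [2]. It involves only the volume form, so it makes sense on any oriented $p$-manifold. The background will be used only in Section 4.1.

### 1.3 Some Lie-algebra cohomology

Toeplitz quantisation at level $n$, recalled below, assigns to a function $f$ an $N\times N$ matrix $T_f$, with $N\asymp n^k$. We normalise the multibracket by

$$\begin{aligned}[A_1,\dots,A_{2j}]_n&=\frac{(\mathrm in)^j}{j!}\sum_\pi\operatorname{sgn}(\pi)\,A_{\pi(1)}\cdots A_{\pi(2j)}\\&=\frac1{2^jj!}\sum_\pi\operatorname{sgn}(\pi)\prod_{a=1}^j\mathrm in\,[A_{\pi(2a-1)},A_{\pi(2a)}].\end{aligned}\tag{3}$$

It is Hermitian if its entries are. The form $\operatorname{tr}(A_0[A_1,\dots,A_{2j}]_n)$ is totally antisymmetric. On $su(N)$ it is a multiple of the primitive cocycle of degree $2j+1$ [11].

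Put $Z^\alpha=T_{z^\alpha}$. For Hermitian matrices $X^1,\dots,X^d$, the potential $V_n=\frac12\sum_{I,\alpha}\operatorname{tr}[X^I,Z^\alpha]_n^2$ gives

$$\ddot X^i=\mathcal F_n(X)^i:=\sum_{J,\alpha}\big[[X^i,X^J,Z^\alpha]_n,X^J,Z^\alpha\big]_n.\tag{4}$$

Solutions are global because $V_n\geq0$. The multibracket is traceless and vanishes when an entry is the identity. Hence the traces move freely, and the remaining system lives on $su(N)^d$. In the brane case this is the model of [1], up to a rescaling of time.

### 1.4 Summary

Our main result is Theorem 6. In the brane case it gives the following. If $x(t)$, $0\le t\le t_*$, is a smooth immersed solution of (2), and $X_n$ solves (4) with initial data $T_{x(0)},T_{\dot x(0)}$, then

$$\sup_{0\le t\le t_*}\|X_n(t)-T_{x(t)}\|\le C/n .$$

The difficulty is stability. The Lipschitz constant of $\mathcal F_n$ grows like $n^2$. Equation (2) is degenerate along all volume-preserving diffeomorphisms, whereas conjugation by $SU(N)$ corresponds only to the Hamiltonian ones. In fact no stability bound polynomial in $n$ holds (Proposition 9). We show that the loss of stability is paid for by the off-diagonal decay of Toeplitz matrices.

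Section 2 develops the weighted estimates. Section 3 proves the main theorem and a consequence for the quantum Hamiltonian. Section 4 treats arbitrary topology and proves sharpness.

## 2 Toeplitz operators and exponential weights

Throughout, $n$ is large and constants are independent of $n$. We write $\|\cdot\|$ for Hilbert space and operator norms, and $\|\cdot\|_2$ for the unnormalised Hilbert–Schmidt norm.

### 2.1 Operators on sections

Let $L$ be a Hermitian line bundle with curvature $-\mathrm i\omega$. If $M$ is Kähler, let $\Pi$ project $L^2(M,L^n)$ onto the holomorphic sections. Otherwise take Charles's projector [12], $\Pi=1_{(1/2,\infty)}(P)$. Here $P$ is self-adjoint, its kernel is bounded by $Cn^ke^{-cn\operatorname{dist}^2}$, and $\|P^2-P\|=O(n^{-1/2})$.

Let $\mathcal H_n$ be the range of $\Pi$, let $N=\dim\mathcal H_n$, and put $T_f=\Pi f\Pi$. We use the following facts ([4]; [12, Section 1]):

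$$\|T_f\|=\sup|f|+O(n^{-1}),\qquad \frac{\operatorname{tr}T_f}{N}=\frac{\int f\mu}{\int\mu}+O(n^{-1}),\tag{5}$$

$$T_fT_g=\sum_{\ell<m}n^{-\ell}T_{C_\ell(f,g)}+O(n^{-m}).\tag{6}$$

The $C_\ell$ are bidifferential operators, with $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=-\mathrm i\{f,g\}$. The remainder is controlled by finitely many derivatives of $f$ and $g$.

A *weight* is a smooth real function $\phi$. All bounds involving weights are uniform on bounded subsets of $C^\infty$. We need arbitrarily large weights; related decay estimates appear in [13].

**Lemma 1.** *For every weight, $e^{\sqrt n\phi}\,\Pi\,e^{-\sqrt n\phi}$ is bounded uniformly in $n$.*

*Proof.* By Schur's test, a kernel bounded by $Cn^ke^{-cn\operatorname{dist}^2}$ defines an operator that stays bounded after conjugation by $e^{\sqrt n\phi}$.

For Charles's projector, apply the three-lines theorem between the weights $0$ and $2\phi$. It gives $P^2-P=O(n^{-1/4})$ for the weight $\phi$. The assertion follows from the binomial series in

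$$\Pi=\tfrac12+(P-\tfrac12)\big(1+4(P^2-P)\big)^{-1/2}.$$

In the Kähler case we use the Kerzman–Stein argument [14]. Around each $\sigma\in M$ choose holomorphic coordinates $w$, orthonormal at $\sigma$, and a holomorphic frame $e$ with $|e|^2=\exp(-|w|^2/2+O(|w|^3))$. Make these choices uniformly and measurably in $\sigma$. Let $\chi(|w|)$ be a cutoff of small fixed radius, equal to $1$ near $0$, and put $c_n^{-1}=\int\chi e^{-n|w|^2/2}\mathrm d^{2k}w$. Define kernels

$$\Xi(\cdot,\sigma)=c_n\chi\,e^n\otimes\overline{e^n(\sigma)},\qquad \Xi'(\cdot,\sigma)=\frac{e^{-n|w|^2/2}\,\mathrm d^{2k}w}{|e|^{2n}\mu}\,\Xi(\cdot,\sigma).$$

By the mean value property, $\Xi'^*$ reproduces holomorphic sections, so $\Pi\Xi'=\Pi$. Since $\bar\partial\Xi(\cdot,\sigma)=O(e^{-cn})$, the Kodaira–Hörmander estimate gives $\Pi\Xi=\Xi+O(e^{-cn})$. Therefore

$$\Pi(1+\Xi-\Xi')=\Xi+O(e^{-cn}).$$

Moreover,

$$|\Xi-\Xi'|\le C(|w|+n|w|^3)e^{Cn|w|^3}|\Xi|\le Cn^{k-1/2}e^{-cn|w|^2}.$$

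So $1+\Xi-\Xi'$ has a bounded inverse for every weight. ∎

**Lemma 2.** *For weights $\phi,\psi$ and $s\in\mathcal H_n$,*

$$\|e^{\sqrt n\psi}e^{\sqrt nT_\phi}s\|\asymp\|e^{\sqrt n(\psi+\phi)}s\|.$$

*Proof.* Apply Cauchy's estimate to the entire function $\tau\mapsto e^{\sqrt n(\psi+\tau\phi)}\Pi e^{-\sqrt n(\psi+\tau\phi)}$. By Lemma 1, $\sqrt n[\Pi,\phi]$ is bounded for every weight.

For $0\le\tau\le1$ put $s_\tau=e^{\tau\sqrt nT_\phi}s$ and $v_\tau=e^{\sqrt n(\psi+(1-\tau)\phi)}s_\tau$. Then

$$\partial_\tau v_\tau=e^{\sqrt n(\psi+(1-\tau)\phi)}\sqrt n[\Pi,\phi]s_\tau,$$

so $\|\partial_\tau v_\tau\|\le C\|v_\tau\|$. Apply Gronwall's inequality in both directions. ∎

Set $\|s\|_\phi=\|e^{\sqrt nT_\phi}s\|$. By the two lemmas, $T_f$ is bounded in each of these norms, and

$$\|e^{\sqrt nT_\psi}e^{\sqrt nT_\phi}s\|\le C\|e^{\sqrt nT_{\psi+\phi}}s\|.\tag{7}$$

Let $\mathcal A(M)$ consist of the sequences of matrices satisfying

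$$A=\sum_{\ell<m}n^{-\ell}T_{f_\ell}+O(n^{-m})$$

for all $m$, in the operator norm of every $\|\cdot\|_\phi$. We call $f_0$ the *symbol* of $A$. If the symbol vanishes, then $nA\in\mathcal A(M)$.

For membership in $\mathcal A(M)$ it suffices that the expansion hold for $\phi=0$ and that $A$ be bounded for every weight. Indeed, the remainder of order $2m$ is then $O(n^{-2m})$ for the weight $0$ and $O(1)$ for the weight $2\phi$. By the three-lines theorem it is $O(n^{-m})$ for the weight $\phi$.

Consequently $\mathcal A(M)$ is a $*$-algebra, closed under $\mathrm in[\cdot,\cdot]$. By (3) it is closed under multibrackets, which act on symbols by (1).

### 2.2 Operators on matrices

The Hilbert–Schmidt space $\operatorname{End}\mathcal H_n=\mathcal H_n\otimes\overline{\mathcal H}_n$ quantises $M^2=(M\times M,\omega\oplus-\omega)$, with projector $\Pi\otimes\overline\Pi$. Its Toeplitz operators satisfy $\mathbf T_{f\otimes g}Y=T_fYT_g$.

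Expansion (6) extends to $M^2$, because smooth functions on $M^2$ are rapidly convergent sums of products. Lemma 1 extends by Fubini's theorem. Hence Lemma 2, inequality (7) and the algebra $\mathcal A(M^2)$ are available.

Let $\mathcal O$ consist of the finite sums of maps $Y\mapsto AYB$ with $A,B\in\mathcal A(M)$. Lemma 2 and Fubini's theorem give $\mathcal O\subset\mathcal A(M^2)$. We use the same notation for matrices of such operators, of fixed size.

Let $\mathcal I$ be the ideal of smooth functions vanishing on the diagonal of $M^2$. It is closed under Poisson brackets, since the diagonal is Lagrangian. We say that $\mathcal R$ *quantises* a differential operator $\mathsf R$ on $M$ if $\mathcal R$ preserves $\mathcal A(M)$ and acts on symbols by $\mathsf R$.

**Lemma 3.** *If $\mathcal R\in n\mathcal O$ quantises $\mathsf R$, the symbol of $\mathcal R/n$ lies in $\mathcal I$. If $\mathsf R$ has order zero, it lies in $\mathcal I^2$.*

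*Proof.* Work entry by entry. Write $\mathcal RY=n\sum A_lYB_l$, so that the symbol in question is $\sum f_l\otimes g_l$. Since $\mathcal R1$ is bounded, $\sum f_lg_l=0$.

Next, taking symbols in $\mathcal RT_y-(\mathcal R1)T_y=n\sum A_l[T_y,B_l]$ gives

$$\mathsf Ry-y\,\mathsf R1=-\mathrm i\sum f_l\{y,g_l\}.$$

If $\mathsf R$ has order zero, this forces $\sum f_l\,\mathrm dg_l=0$. The symbol then vanishes to second order on the diagonal. ∎

Fix an embedding $(\eta_1,\dots,\eta_\nu):M\to\mathbb R^\nu$ with $\sum\eta_a=0$. The functions $\zeta_a=\eta_a(\sigma)-\eta_a(\sigma')$ generate $\mathcal I$. Put

$$\delta_a=\sqrt n\,\mathbf T_{\zeta_a}=\sqrt n\operatorname{ad}T_{\eta_a},\qquad |Y|_\lambda=\max_a\|e^{\lambda\delta_a}Y\|_2 .$$

The $\delta_a$ are self-adjoint derivations with sum zero. So $\langle\delta_aY,Y\rangle\geq0$ for some $a$, and Jensen's inequality gives the first bound in

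$$\|Y\|_2\le|Y|_\lambda\le e^{C\lambda\sqrt n}\|Y\|_2 .\tag{8}$$

The next estimate uses a decreasing radius $\lambda(t)$, as in abstract Cauchy–Kovalevskaya theorems [15].

**Proposition 4.** *Let $\mathcal P(t),\mathcal Q(t)\in\mathcal A(M^2)$ have symbols in $\mathcal I$, with $\mathcal P$ skew-adjoint. Let $\mathcal B(t)$ be bounded for every weight. Assume that these operators are continuous in $t$ and that the hypotheses hold uniformly on $[0,t_*]$.*

*There is $\gamma>0$, depending only on the two symbols, with the following property. For $\lambda(t)=e^{\gamma(t_*-t)}$, every solution of*

$$\dot\Psi=(n\mathcal P+\sqrt n\,\mathcal Q+\mathcal B)\Psi+H$$

*satisfies*

$$|\Psi(t)|_{\lambda(t)}\le C\Big(|\Psi(0)|_{\lambda(0)}+\int_0^t|H(s)|_{\lambda(s)}\,\mathrm ds\Big).$$

*Proof.* Fix $t$, let the index $c$ realise the maximum in $|\Psi|_\lambda$, and put $\Phi=e^{\lambda\delta_c}\Psi$. Constants other than $C_0$ below may depend on $\gamma$.

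Commutation with $\delta_c$ maps $\mathcal A(M^2)$ into $n^{-1/2}\mathcal A(M^2)$. Taylor's formula in $\lambda$ therefore gives

$$e^{\lambda\delta_c}(n\mathcal P+\sqrt n\,\mathcal Q+\mathcal B)e^{-\lambda\delta_c}=n\mathcal P+\lambda\sqrt n\,\mathbf T_g+O(1).$$

Here $g=-\mathrm i\{\zeta_c,\mathsf p\}+\lambda^{-1}\mathsf q\in\mathcal I$, where $\mathsf p,\mathsf q$ are the symbols of $\mathcal P,\mathcal Q$.

The differences $\zeta_c-\zeta_a$ also generate $\mathcal I$. So the Hermitian part of $g$ equals $\sum_ah_a(\zeta_c-\zeta_a)$, with $h_a$ smooth and Hermitian. We can arrange $|h_a|\le C_0$, where $C_0$ is independent of $t$, $c$ and $\lambda\geq1$. Put

$$A_a=\delta_c-\delta_a,\qquad G_a=\tfrac12(\mathbf T_{h_a}A_a+A_a\mathbf T_{h_a}).$$

By (6), the Hermitian part of $\sqrt n\,\mathbf T_g$ is $\sum G_a+O(1)$, and $G_a=\mathbf T_{h_a}A_a+O(1)$. Thus $G_a^2\le(2C_0|A_a|+C)^2$. Operator monotonicity of the square root gives $G_a\le2C_0|A_a|+C$.

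For real $s$ and $\lambda\geq1$ we have $|s|\le s+e^{-2\lambda s}$. By (7) and the choice of $c$,

$$\|e^{-\lambda A_a}\Phi\|_2\le C\|e^{\lambda\delta_a}\Psi\|_2\le C\|\Phi\|_2 .$$

Since $\sum_aA_a=\nu\delta_c$, it follows that

$$\sum_a\langle|A_a|\Phi,\Phi\rangle\le\nu\langle\delta_c\Phi,\Phi\rangle+C\|\Phi\|_2^2 .$$

The skew-adjoint term $n\mathcal P$ does not change the norm. Hence

$$\frac12\frac{\mathrm d}{\mathrm dt}\|\Phi\|_2^2\le(\dot\lambda+2\nu C_0\lambda)\langle\delta_c\Phi,\Phi\rangle+C\|\Phi\|_2^2+|H|_\lambda\|\Phi\|_2 .$$

Choose $\gamma=2\nu C_0$, which removes the first term. The right derivative of a finite maximum is the derivative of one of the functions attaining it. Gronwall's inequality completes the proof. ∎

## 3 $p$-branes and multibrackets

### 3.1 Classical $p$-branes

Let $x$ be a smooth solution of (2) on $[0,t_*]\times M$. Collect the brackets $\{x^I,z^\alpha\}$ into functions $b^\alpha$ with values in $\Lambda^q\mathbb R^d$. Put $\Theta^\alpha=\mathrm dz^\alpha_1\wedge\dots\wedge\mathrm dz^\alpha_r$, with $\Theta=1$ if $r=0$. Repeated target indices are summed, and $\mathrm d$ acts on $M$.

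We call $x$ **regular** if there are smooth functions $K$ and $b^\alpha_l$ on $[0,t_*]\times M$, with values in $\operatorname{End}\mathbb R^d$ and $\Lambda^q\mathbb R^d$, such that

$$(\mathrm d\dot x-K\,\mathrm dx)\wedge\Theta^\alpha=0\ \text{ for all }\alpha,\qquad\sum_\alpha(\mathrm db^\alpha-b_l^\alpha\,\mathrm dx^l)\wedge\Theta^\alpha=0.\tag{9}$$

If every $x(t)$ is an immersion, then $x$ is regular, because the $\mathrm dx^l$ span $T^*M$.

Let $\mathsf D$ be the linearisation of $x\mapsto b=(b^\alpha)$. Then $\mathcal F(x)=-\mathsf D^*b$, and

$$\mathsf L:=-\mathcal F'(x)=\mathsf D^*\mathsf D+\mathsf S,$$

where $\mathsf S$ is the symmetric operator with quadratic form $\langle b,b''(y,y)\rangle$. Let $\hat K$ be the extension of $K$ to a derivation of $\Lambda\mathbb R^d$.

**Lemma 5.** *If $x$ is regular, there is a smooth matrix function $E$ such that, with $\mathsf G=\mathsf D+E$, the operators*

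$$\mathsf R_1=\mathsf L-\mathsf G^*\mathsf G,\qquad\mathsf R_2=\dot{\mathsf G}+\mathsf GK-\hat K\mathsf G$$

*have order zero.*

*Proof.* The principal symbol of the $\alpha$-component of $\mathsf D$ at a covector $\xi$ is $y\mapsto y\wedge a$, where

$$a^J\mu=\xi\wedge\mathrm dx^J\wedge\Theta^\alpha\wedge\omega^{k-j}/(k-j)!.$$

The first condition in (9) gives $\dot a=\hat Ka$. Hence $y\wedge\dot a+Ky\wedge a=\hat K(y\wedge a)$, and $\mathsf R_2$ has order zero for any $E$.

For $\mathsf R_1$, write $x^*w=\sum_Iw^I\mathrm dx^I$ and

$$\oint\beta=\sum_\alpha\int\beta^\alpha\wedge\Theta^\alpha\wedge\omega^{k-j}/(k-j)!.$$

This functional vanishes on exact forms. Let $\iota_l$ and $\epsilon_l$ be contraction and exterior multiplication by the $l$-th basis vector of $\mathbb R^d$. By (1),

$$\langle w,\mathsf Dy\rangle=\oint\mathrm dy^m\wedge x^*(\iota_mw).$$

Integration by parts and the second condition in (9) give

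$$\langle\mathsf Sy,y\rangle=\oint\mathrm dy^i\wedge\mathrm dy^m\wedge x^*(\iota_m\iota_ib)=\oint y^i\,\mathrm dy^m\wedge x^*(\epsilon_l\iota_m\iota_ib_l).$$

Set $Ey=y^iE_i$, with $E_i=-\frac12(b_i+\epsilon_l\iota_ib_l)$. Then $2\iota_mE_i=\epsilon_l\iota_m\iota_ib_l-\iota_mb_i-\iota_ib_m$. Consequently

$$\begin{aligned}\langle\mathsf Sy,y\rangle-2\langle Ey,\mathsf Dy\rangle&=\oint y^i\,\mathrm dy^m\wedge x^*(\iota_mb_i+\iota_ib_m)\\&=-\oint y^iy^m\,\mathrm d\,x^*(\iota_mb_i).\end{aligned}$$

No derivative of $y$ remains. So the symmetric operator $\mathsf S-E^*\mathsf D-\mathsf D^*E=\mathsf R_1+E^*E$ has order zero. ∎

Consider the linear equation $\ddot y+\mathsf Ly=h$. Put $u=\dot y-Ky$ and $w=\mathsf Gy$; this is a version of Alinhac's good unknown [16]. Then

$$\begin{aligned}\dot y&=u+Ky,\\ \dot u&=-\mathsf G^*w-Ku-(\mathsf R_1+\dot K+K^2)y+h,\\ \dot w&=\mathsf Gu+\hat Kw+\mathsf R_2y.\end{aligned}\tag{10}$$

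This system is symmetric hyperbolic, so smooth data give smooth solutions on $[0,t_*]$. For any solution, $e=w-\mathsf Gy$ obeys $\dot e=\hat Ke$, and so vanishes if it does initially. Thus $\ddot y+\mathsf Ly=h$ has a smooth solution for all smooth $h$ and smooth Cauchy data.

### 3.2 Matrix $p$-branes

**Theorem 6.** *Let $x$ be a smooth regular solution of (2) on $[0,t_*]\times M$, for instance an immersed one. There are a constant $c_*$ and smooth maps $x_0=x,x_1,x_2,\dots$ with the following property.*

*Let $X_n$ be Hermitian solutions of (4) with*

$$\|X_n(0)-T_{x(0)}\|+\|\dot X_n(0)-T_{\dot x(0)}\|\le e^{-c_*\sqrt n}.$$

*Then for every $m\geq1$, uniformly on $[0,t_*]$,*

$$\Big\|X_n(t)-\sum_{\ell<m}n^{-\ell}T_{x_\ell(t)}\Big\|+\Big\|\dot X_n(t)-\sum_{\ell<m}n^{-\ell}T_{\dot x_\ell(t)}\Big\|=O(n^{-m}).\tag{11}$$

*In particular, $X_n-T_x$ and $[X_n^I,Z^\alpha]_n-T_{\{x^I,z^\alpha\}}$ are $O(1/n)$ in operator norm along the motion.*

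*Proof.* We follow Strang's strategy [17] of comparing with an approximate solution of high order.

**Step 1: the approximate solution.** Insert $\sum n^{-\ell}T_{x_\ell}$ into (4) and expand using (3) and (6). Order zero gives (2). Order $\ell\geq1$ gives

$$\ddot x_\ell+\mathsf Lx_\ell=h_\ell,$$

where $h_\ell$ is smooth and depends only on $x_0,\dots,x_{\ell-1}$. It is real because $\mathcal F_n$ preserves Hermiticity. Solve these equations successively with zero Cauchy data, using (10).

For fixed $m$, the sum $\bar X=\sum_{\ell<m}n^{-\ell}T_{x_\ell}$ has initial data $T_{x(0)},T_{\dot x(0)}$ and satisfies

$$\ddot{\bar X}-\mathcal F_n(\bar X)\in n^{-m}\mathcal A(M).\tag{12}$$

**Step 2: the linearised operator.** Let $B^{I,\alpha}(X)=[X^I,Z^\alpha]_n$ and $\mathcal D=B'(\bar X)$. Antisymmetry of the cocycle gives

$$(\mathcal D^*W)^i=-\sum_{J,\alpha}[W^{iJ,\alpha},\bar X^J,Z^\alpha]_n.$$

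Therefore $\mathcal L:=-\mathcal F_n'(\bar X)=\mathcal D^*\mathcal D+\mathcal S$. Here $\mathcal S$ comes from varying the outer bracket in (4) while holding its first entry fixed.

Each of $\mathcal D,\dot{\mathcal D},\mathcal D^*,\mathcal S$ is a sum of multibrackets with one variable entry and all other entries in $\mathcal A(M)$. In each term of (3), exactly one commutator contains the variable entry. So these operators belong to $n\mathcal O$. They quantise $\mathsf D,\dot{\mathsf D},\mathsf D^*,\mathsf S$.

Let $\mathcal K,\hat{\mathcal K},\mathcal E\in\mathcal O$ be left multiplication by the entrywise Toeplitz quantisations of $K,\hat K,E$. Put $\mathcal G=\mathcal D+\mathcal E$ and

$$\begin{aligned}\mathcal R_1&=\mathcal L-\mathcal G^*\mathcal G=\mathcal S-\mathcal E^*\mathcal D-\mathcal D^*\mathcal E-\mathcal E^*\mathcal E,\\ \mathcal R_2&=\dot{\mathcal G}+\mathcal G\mathcal K-\hat{\mathcal K}\mathcal G.\end{aligned}$$

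These lie in $n\mathcal O$ and quantise $\mathsf R_1,\mathsf R_2$. By Lemmas 3 and 5, the symbol of $\mathcal G/n$ lies in $\mathcal I$, and the symbols of $\mathcal R_1/n$ and $\mathcal R_2/n$ lie in $\mathcal I^2$. Write the latter as $\sum_ag_{ia}\zeta_a$ with $g_{ia}\in\mathcal I$. Then

$$\mathcal R_i=\sqrt n\sum_a\mathbf T_{g_{ia}}\delta_a+\mathcal B_i,\qquad\mathcal B_i\in\mathcal A(M^2),\quad i=1,2.\tag{13}$$

**Step 3: the linear estimate.** Suppose $\ddot Y+\mathcal LY=H$. Put $Y_a=\delta_aY$, $U=\dot Y-\mathcal KY$ and $W=\mathcal GY$. Then

$$\begin{aligned}\dot Y&=U+\mathcal KY,\\ \dot Y_a&=\delta_aU+\mathcal KY_a+[\delta_a,\mathcal K]Y,\\ \dot U&=-\mathcal G^*W-\sqrt n\textstyle\sum_a\mathbf T_{g_{1a}}Y_a-\mathcal KU-(\mathcal B_1+\dot{\mathcal K}+\mathcal K^2)Y+H,\\ \dot W&=\mathcal GU+\sqrt n\textstyle\sum_a\mathbf T_{g_{2a}}Y_a+\hat{\mathcal K}W+\mathcal B_2Y.\end{aligned}$$

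This system has the form required by Proposition 4:

- the entries $-\mathcal G^*$ and $\mathcal G$ make up $n\mathcal P$;
- the entries $\delta_a$ and $\pm\sqrt n\,\mathbf T_{g_{ia}}$ make up $\sqrt n\,\mathcal Q$;
- all other entries are bounded for every weight.

We obtain

$$|Y(t)|_{\lambda(t)}+|\dot Y(t)|_{\lambda(t)}\le C\Big(n|Y(0)|_{\lambda(0)}+|\dot Y(0)|_{\lambda(0)}+\int_0^t|H(s)|_{\lambda(s)}\,\mathrm ds\Big).\tag{14}$$

The symbols involved, and hence $\lambda$, do not depend on $m$.

**Step 4: the nonlinear estimate.** Take $Y=X_n-\bar X$. By (8), we can choose $c_*$ so that the initial terms in (14) are $O(n^{-\infty})$.

The source $H$ has two parts. The residual (12) contributes $O(n^{k/2-m})$, because $\|\cdot\|_2\le\sqrt N\|\cdot\|$. The other part is $n^{2j}$ times a fixed polynomial in $\bar X,Z,Y$ which is at least quadratic in $Y$.

Each $e^{\lambda\delta_a}$ is an algebra automorphism that keeps $\bar X$ and $Z$ bounded in operator norm. So the second part is at most $Cn^{2j}|Y|_\lambda^2$ while $|Y|_\lambda\le1$.

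Let $e(t)$ be the supremum over $[0,t]$ of the left side of (14). As long as $e\le1$,

$$e(t)\le C\big(n^{k/2-m}+n^{2j}e(t)^2\big).$$

For $m>k/2+2j$ and large $n$, continuity gives $e(t_*)\le2Cn^{k/2-m}$. By (8), this also bounds the operator norms of $Y$ and $\dot Y$. Since $m$ is arbitrary, (11) follows. The assertion about multibrackets follows from (3), (6) and (11) with $m>j$. ∎

### 3.3 Quantum $p$-branes

The operator proposed in [1] is, up to normalisation, the brane case of $\hat H=-\frac{\hbar^2}2\Delta+V_n$. Here $\Delta$ is the Laplacian of $\|\cdot\|_2$ on $d$-tuples of Hermitian matrices. We treat $\hbar$ as an independent parameter.

**Corollary 7.** *Let $x$ be as in Theorem 6. Let $\psi_t=e^{-\mathrm it\hat H/\hbar}\psi_0$, where $\psi_0$ is the normalised Gaussian*

$$\psi_0(X)\propto\exp\Big(-\frac{\|X-T_{x(0)}\|_2^2}{2\hbar}+\frac{\mathrm i}\hbar\langle T_{\dot x(0)},X\rangle\Big).$$

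*There are $c,C$ such that, if $\hbar\le e^{-c\sqrt n}$, the event $\|X-T_{x(t)}\|>C/n$ has probability $O(e^{-\sqrt n})$ in the state $\psi_t$, uniformly on $[0,t_*]$.*

*Proof.* We use Hepp's method [18]. Let $X_n$ have exact Toeplitz initial data. Let $\tilde\psi_t$ evolve from $\psi_0$ with $V_n$ replaced by its quadratic Taylor polynomial at $X_n(t)$. This state is a Gaussian centred on the trajectory, and its covariance is transported by the linearised flow.

By (11), replacing $\bar X$ with $X_n$ changes $\mathcal L$ by $O(1)$ in the norms $|\cdot|_{\lambda(t)}$ if $m$ is large; here we use the weighted bound of Step 4. So (14), Gronwall's inequality and (8) bound the linearised flow by $e^{C\sqrt n}$. In the state $\tilde\psi_t$, the displacement $Y=X-X_n(t)$ therefore satisfies

$$\mathbb E\|Y\|_2^{2s}\le C_s(\hbar e^{C\sqrt n})^s.$$

The Taylor remainder of $V_n$ is at most $n^C(\|Y\|_2^3+\|Y\|_2^{2q})$. Duhamel's formula gives $\|\psi_t-\tilde\psi_t\|\le\hbar^{1/2}e^{C'\sqrt n}$. Take $c$ large, and apply Markov's inequality and Theorem 6. ∎

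## 4 Discussion

### 4.1 Examples

**Arbitrary dimension and topology.** Odd brackets are often modelled by inserting a fixed matrix into an even one [19]. A suitable background makes such a model converge for every closed oriented brane.

**Theorem 8.** *Let $\Sigma$ be a closed connected oriented manifold of dimension $p\geq3$, with volume form $\mu_\Sigma$. On $M=\mathbb{CP}^{p+1}$ there are a background with $q=p$, $j=k$, and a smooth function $\rho\geq0$, depending only on $(\Sigma,\mu_\Sigma)$, with the following property.*

*For every smooth immersed solution $\xi$ of the $p$-brane equation on $[0,t_*]\times\Sigma$, there are solutions $X_n$ of (4), with Toeplitz initial data determined by $\xi(0)$ and $\dot\xi(0)$, such that*

$$\frac1N\operatorname{tr}\big(T_\rho\,Q(X_n(t),\dot X_n(t))\big)=\int_\Sigma Q(\xi(t),\dot\xi(t))\,\mu_\Sigma+O(1/n)$$

*uniformly on $[0,t_*]$, for every noncommutative polynomial $Q$.*

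*Proof.* Embed $\Sigma$ in an affine chart $\mathbb R^{2k}\subset M$. Its Euclidean normal bundle is oriented and has rank $r=2k-p$. Let $\pi:S\to\Sigma$ be the unit normal bundle and $u:S\to\mathbb R^{2k}$ the tautological unit vector. Call a 1-form on $S$ *semibasic* if it vanishes on the fibres.

Let $e_1,\dots,e_{r-1}$ be a local oriented orthonormal frame of the normal vectors orthogonal to $u$. The multivector $\tau=e_1\wedge\dots\wedge e_{r-1}$ is globally defined. With $\alpha$ running over increasing multi-indices of length $r-1$, put

$$\upsilon=\sum_\alpha\tau_\alpha\,\mathrm du^\alpha=\bigwedge_a(e_a\cdot\mathrm du).$$

If $v$ is a local tangent field of $\Sigma$, then $v\cdot\mathrm du=-u\cdot\mathrm dv$ and $v\cdot\mathrm de_a=-e_a\cdot\mathrm dv$ are semibasic. In particular, $\mathrm du^\alpha\equiv\tau_\alpha\upsilon$ modulo the ideal generated by semibasic forms.

In each term of $\mathrm d\tau$, one $e_a$ is replaced either by $u$ or by a vector tangent to $\Sigma$. Let $\mathrm d'\tau$ be the sum of the terms of the second kind; it is semibasic. Since $u\cdot\mathrm du=0$,

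$$\mathrm d\upsilon=\sum_\alpha\mathrm d\tau_\alpha\wedge\mathrm du^\alpha=\sum_\alpha\mathrm d'\tau_\alpha\wedge\mathrm du^\alpha.\tag{15}$$

Written in the frame, each term on the right contains two semibasic factors, $v\cdot\mathrm de_a$ and $v\cdot\mathrm du$.

Identify $S$ with the boundary of a thin tube around $\Sigma$. Choose a collar $S\times(-2s_0,2s_0)$, parametrised so that $\mu=\mu_\Sigma\wedge\mathrm ds\wedge\upsilon$. Let $\chi(s)$ be a cutoff in the collar, equal to $1$ for $|s|\le s_0$.

Choose $h\in C_c^\infty(-s_0,s_0)$ such that $h'=1$ near $0$, $|h'|\le1$, and $|h'|$ is smooth. A difference of two bump functions with disjoint supports and equal integrals serves as $h'$. Define, extending by zero,

$$z^\alpha=(h,\chi u^{\alpha_1},\dots,\chi u^{\alpha_{r-1}}),\qquad x(t,\sigma,s)=\chi(s)\,\xi\big(|h'(s)|t,\pi\sigma\big).$$

Off the support of $\mathrm dh$, both sides of (2) vanish. On that support, $b^\alpha=h'\tau_\alpha\beta$, where $\beta^I=\{\xi^I\}_\Sigma$ is evaluated at time $|h'|t$. Hence

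$$\mathcal F(x)^i\mu=h'\sum_J\Big(\mathrm d\beta^{iJ}\wedge\mathrm dx^J\wedge\mathrm dh\wedge\upsilon\ \pm\ \beta^{iJ}\,\mathrm dx^J\wedge\mathrm dh\wedge\mathrm d\upsilon\Big).$$

The second term has $p+1$ semibasic factors and vanishes. The first equals $h'^2\ddot\xi^i\mu=\ddot x^i\mu$. So $x$ solves (2).

For $|s|\le s_0$, the $\mathrm dx^l$ span the semibasic forms modulo $\mathrm ds$, because $\xi$ is immersed. The forms $\mathrm d\dot x$, $\mathrm d\beta$ and $\mathrm d'\tau_\alpha$ are semibasic modulo $\mathrm ds$. Together with (15), this gives (9), after the coefficients are cut off outside the support of $\mathrm dh$. Thus Theorem 6 applies.

Finally, take $\rho=\rho(s)$ supported where $h'=1$, normalised so that $\rho\mu/\int\mu$ pushes forward to $\mu_\Sigma$. The assertion follows from (5), (6) and (11). ∎

**The flat torus.** We return to the brane case, with no background. Let $M=\mathbb R^p/2\pi\mathbb Z^p$, $p=2k\geq4$, with $\omega=\frac1{2\pi}\sum_a\mathrm d\theta_{2a-1}\wedge\mathrm d\theta_{2a}$ and the standard complex structure. Consider the embedding

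$$x_\circ=(\cos\theta_c,\sin\theta_c)_{c=1}^p\in\mathbb R^{2p}.$$

Then $\mathcal F(x_\circ)=-\kappa x_\circ$ with $\kappa=(2\pi)^p$. So $x=a(t)x_\circ$ solves (2) when $\ddot a=-\kappa a^{2p-1}$. Take $a(0)=1$ and $\dot a(0)=0$, and choose $t_*>0$ so that $a>1/2$ on $[0,t_*]$.

**Proposition 9.** *For this solution the following hold.*

1. *With exact Toeplitz data, $\|X_n(t_*)-T_{x(t_*)}\|\asymp1/n$.*
2. *For even $n$, the Hessian $\mathcal L_\circ$ of $V_n$ at $X_\circ=T_{x_\circ}$ has an eigenvalue at most $-2(2\pi)^{p-1}n+O(1)$.*
3. *For some $c>0$ there are solutions released from rest, within $e^{-c\sqrt n}$ of $X_\circ$, for which (11) fails.*

*Proof.* (1) We have $T_{e^{\mathrm i\theta_c}}=e^{-\pi/2n}U_c$, where the $U_c$ are clock and shift matrices [20]. They satisfy $U_{2a-1}U_{2a}=\varepsilon U_{2a}U_{2a-1}$ with $\varepsilon=e^{2\pi\mathrm i/n}$, and all other pairs commute.

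The map $\mathcal F_n$ is $O(2p)$-equivariant. Rotations of the coordinate planes show that its $c$-th complex component at $U$ is $-n^pP_c(\varepsilon)U_c$, for a Laurent polynomial $P_c$ independent of $n$.

Permutations of the pairs preserve the relations, and so does $(U_1,U_2)\mapsto(U_2,U_1^*)$. Hence the $P_c(\varepsilon)$ have a common real value $P(\varepsilon)$. Exchanging the members of every pair gives $P(\varepsilon)=P(\bar\varepsilon)$. Thus $n^pP(\varepsilon)$ is an even meromorphic function of $1/n$. It tends to $\kappa$ by (6), so it equals $\kappa+O(n^{-2})$.

By homogeneity, $\mathcal F_n(X_\circ)=-\kappa_nX_\circ$ with

$$\kappa_n=\kappa\big(1-(p-1)\pi/n+O(n^{-2})\big).$$

Hence $X_n=a_nX_\circ$ with $a_n(t)=a(t\sqrt{\kappa_n/\kappa})$. Since $\dot a(t_*)\neq0$, assertion (1) follows.

(2) Put $v_c=\partial_{\theta_c}x_\circ$. The unitary $G=(U_2U_4)^{n/2}$ anticommutes with $U_1,U_3$ and commutes with the other $U_c$. We test the Hessian on

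$$Y=T_yG,\qquad y=v_1-\mathrm iv_2 .$$

In exterior algebra notation, $B=(\mathrm in\,X\wedge X)^k/k!$. So the symbol of $\mathcal D/n$ at $(\sigma,\sigma')$ sends $y$ to

$$\frac{\mathrm i}{(k-1)!}\,\big(x_\circ(\sigma)-x_\circ(\sigma')\big)\wedge y\wedge\int_0^1\big((1-s)F(\sigma)+sF(\sigma')\big)^{k-1}\mathrm ds,$$

where $F=\sum F_a$ and $F_a=2\pi\,v_{2a-1}\wedge v_{2a}$.

Moving $G$ to the right evaluates this symbol at the point $\sigma'$ obtained by shifting $\theta_1$ and $\theta_3$ by $\pi$. There $F_1$ and $F_2$ change sign. The only monomial in the integral without the factor $F_1$ is $F_2\cdots F_k$. Its coefficient is a multiple of $\int_0^1(1-2s)\,\mathrm ds=0$. Since $y\wedge F_1=0$, we get $\mathcal DY=O(1)$ in operator norm.

Next,

$$(\mathcal SY)^i=\sum_{m,L}[Y^m,B^{imL},X_\circ^L]_n,$$

where $L$ is increasing of length $p-2$. For the quadratic form we need only $i,m$ in the first two coordinate planes. The symbol of $B$ is $b=(2\pi)^kv_1\wedge\dots\wedge v_p$. So, up to $O(1)$, the indices $i,m$ lie in different planes, and $L=(l_3,\dots,l_p)$ with $l_c$ in the $c$-th plane.

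Among the entries $B^{imL},X_\circ^L$, only $X_\circ^{l_3}$ anticommutes with $G$; the others commute with it. The terms of size $n$ in (3) are therefore those containing

$$\mathrm in[Y^m,X_\circ^{l_3}]=-2\mathrm in\,T_{y^mx_\circ^{l_3}}G+O(1).$$

They give $(\mathcal SY)^i=nT_{f^i}G+O(1)$, where

$$\begin{aligned}f^i&=2\mathrm i\sum_{m,L}y^mx_\circ^{l_3}\{b^{imL},x_\circ^{l_4},\dots,x_\circ^{l_p}\}\\&=-2\mathrm i(2\pi)^{p-1}\sum_m(v_1\wedge v_2)^{im}y^m=-2(2\pi)^{p-1}y^i .\end{aligned}$$

Since $\|Y\|_2^2\asymp N$, the Rayleigh quotient of $Y$ is $-2(2\pi)^{p-1}n+O(1)$. This proves (2).

(3) We use the standard passage from linear to nonlinear instability [21]. Let $n$ be even, and let $-\Gamma^2$ be the lowest eigenvalue of $\mathcal L_\circ$. Then $\Gamma\asymp\sqrt n$, by (2) and the bound $\mathcal S=O(n)$. As $\mathcal L_\circ$ preserves Hermiticity, it has a Hermitian eigenvector $Y_\circ$ for this eigenvalue, with $\|Y_\circ\|_2=1$.

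Put $w=a_n^{p-1}$ and $\varphi(t)=\Gamma\int_0^tw$. A perturbation $Y$ of $a_nX_\circ$ with $\|Y\|_2\le1$ obeys

$$\ddot Y+w^2\mathcal L_\circ Y=H,\qquad\|H\|_2\le Cn^p\|Y\|_2^2 .$$

For the linear equation with source $H$, define $e^2=\|\dot Y\|_2^2+w^2\langle(\mathcal L_\circ+2\Gamma^2)Y,Y\rangle$. Then $e^2\geq\|\dot Y\|_2^2+w^2\Gamma^2\|Y\|_2^2$. Since $\dot w\le0$, differentiation gives $\dot e\le\Gamma we+\|H\|_2$.

Take $Y(0)=\varrho Y_\circ$ and $\dot Y(0)=0$, with

$$\varrho=n^{-p-1}e^{-\varphi(t_*)}\le e^{-c\sqrt n}.$$

The homogeneous solution is $\varrho\,\vartheta(t)Y_\circ$, where $\ddot\vartheta=\Gamma^2w^2\vartheta$, $\vartheta(0)=1$ and $\dot\vartheta(0)=0$. The Liouville–Green approximation gives $\vartheta\asymp e^\varphi$.

As long as $\|Y\|_2\le2\varrho\vartheta$, the energy inequality applied to the difference yields

$$\|Y-\varrho\vartheta Y_\circ\|_2\le Cn^p\varrho^2e^{2\varphi}\le Cn^{-1}\varrho\vartheta .$$

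By continuity this holds up to $t_*$, so $\|Y(t_*)\|_2\asymp n^{-p-1}$. The unperturbed solution satisfies (11) for every $m$, and hence the perturbed one does not. ∎

### 4.2 Conclusions

Theorem 6 replaces the convergence of brackets in [1, 5] by convergence of trajectories. It applies to the cocycles of all degrees $3,5,\dots,2k+1$, on any closed prequantisable symplectic manifold. Theorem 8 reaches all closed oriented branes, including the spheres $S^3$, $S^4$ and $S^5$, at the cost of background matrices that break the conjugation symmetry. Proposition 9 shows that the rate $1/n$ is optimal. It also shows that the tolerance $e^{-c_*\sqrt n}$ for the full expansion is optimal up to the constant $c_*$.

The results have three limits. First, they concern the bosonic theory before singularities form. Second, Corollary 7 needs an exponentially small $\hbar$, so it does not reach the scaling $\hbar\sim N^{-2}$ suggested in [1]. Third, we do not impose the Gauss constraint. In the brane case the conserved charge $\sum_i[X^i,\dot X^i]$ vanishes for data released from rest. For other Toeplitz data obeying the classical light-cone constraint, (6) shows only that it is $O(n^{-2})$.
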